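\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathcal{H}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\title[Singular Set Without Blow-ups]{The Singular Set in the Fractional Unstable Obstacle Problem Without Blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 We consider minimizers of the energy associated with the equation
 \[
  (-\Delta)^s u=\chi_{\{u>c\}}
 \]
 for $1/2<s<1$. Allen and Smit Vega Garcia proved that the singular set of the free boundary has codimension at least two in the thin space. We give a short proof of this theorem that uses no blow-ups, no classification of homogeneous solutions, and no dimension reduction. In a separate section we reprove their instability theorem in a more general form, and deduce that minimizers have no singular points when the thin space is a plane.
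\end{abstract}

\maketitle

\section{Introduction} \label{s:introduction}
This paper concerns a free boundary problem for combustion on a boundary. Its interior counterpart is the unstable obstacle problem
\[
 -\Delta u=\chi_{\{u>0\}},
\]
which was studied by Monneau and Weiss \cite{MW07}. In \cite{AS20} Allen and Smit Vega Garcia introduced the fractional version $(-\Delta)^s u=\chi_{\{u>c\}}$. After the extension of \cite{CS07}, one finds solutions by minimizing
\begin{equation} \label{e:J}
 J(v):=\int_{\Omega^+}x_n^a|\nabla v|^2-2\int_{\Omega'}F(v),
 \qquad F(t):=\lambda_+t^++\lambda_-t^-.
\end{equation}
Here $\Omega\subset\R^n$, $a=1-2s$, and $\lambda_\pm\geq0$ are not both zero.

When $s>1/2$, a minimizer $u$ is $C^{1,2s-1}$ up to the thin space $\Omega'$. Its free boundary is therefore a $C^{1,2s-1}$ hypersurface of $\Omega'$ away from the singular set
\[
 S:=\{z\in\Omega' \mid u(z)=0,\ \nabla u(z)=0\}.
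\]
The first main result of \cite{AS20}, stated there as Theorem 4.6 for $\lambda_+=0$ and $\lambda_-=1$, is that
\begin{equation} \label{e:main}
 \dim_{\H}S\leq n-3.
\end{equation}
Our purpose is to give a simpler proof of \eqref{e:main}, for all $n$, all $s\in(1/2,1)$ and all $\lambda_\pm$ as above; see Theorem \ref{t:haus}.

The proof in \cite{AS20} follows the plan of \cite{MW07}. Nondegeneracy is obtained from a maximal minimizer with constant boundary values. A Weiss formula and a compactness result for minimizers then give nontrivial homogeneous blow-ups. These are ruled out for $n=2$ by an ordinary differential equation, a second blow-up settles $n=3$, and Federer's dimension reduction gives the general case. Tortone \cite{T22} later studied nonminimizing solutions and sublinear equations, also by blow-up and dimension reduction.

Of these steps we keep only the identity behind the Weiss formula. Our starting point is that comparing $u$ with both $u+\phi$ and $u-\phi$ gives
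\[
 |\{|u|\leq t\}\cap B_1'|\leq Ct .
\]
A function of one variable that vanishes to order $2s>1$ violates this bound. It follows that at every scale around a singular point, $\nabla u$ takes two quantitatively independent values. On the other hand, Euler's relation for homogeneous functions holds approximately at each singular point. Subtracting the relations at two singular points $y$ and $z$ shows that $y-z$ is almost orthogonal to those two values of $\nabla u$. Hence $y-z$ lies close to an $(n-3)$-dimensional subspace, and \eqref{e:main} follows by counting balls. No sequence of solutions is ever passed to a limit. The only result we quote, beyond textbook facts, is the smoothness of even solutions of $\Div(|x_n|^a\nabla h)=0$.

Several ingredients have earlier sources. The identity in Proposition \ref{p:euler} is the monotonicity formula of Weiss \cite{W98}, in the fractional form of \cite{ALP,AS20}, written as a divergence. Subtracting Euler's relation at two centers is a form of cone splitting \cite{CN13} used in \cite{DMSV18,FS18}. The final count of balls is the usual one in Almgren's stratification \cite[Section 3.4]{S96}. Our inequality \eqref{e:second} is a finite difference version of the second variation in \cite{MW07,AS20}, and a weak stability inequality is used in \cite{FMP26} to prove nondegeneracy in a local problem. The simplification here comes from using \eqref{e:second} in place of the nondegeneracy, the classification and the compactness together.

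The second main result of \cite{AS20} says that certain symmetric solutions with $n=3$ are unstable for $s>1/2$ and stable for $s\leq1/2$. We also give a short proof of the instability, which needs no symmetry. The range $s\leq 1/2$ is not treated in this paper.

The remaining material is arranged in this way.
\begin{itemize}
 \item Subsection \ref{s:not} fixes the notation.
 \item Section \ref{s:pre} contains the measure estimate, the first variation, and the regularity of minimizers.
 \item Section \ref{s:singular} contains the proof of \eqref{e:main}.
 \item Section \ref{s:symmetry}, which is not needed for \eqref{e:main}, contains the instability theorem and shows that $S=\emptyset$ when $n=3$. It closes with two questions.
\end{itemize}

\subsection{Notation} \label{s:not}
We always assume $n\geq2$ and $1/2<s<1$, and we put
\[
 a=1-2s\in(-1,0),\qquad \kappa=2s=1-a\in(1,2),\qquad \lambda=\lambda_++\lambda_->0.
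\]
Points are written $x=(x',x_n)$, and the thin space $\{x_n=0\}$ is identified with $\R^{n-1}$. The set $\Omega$ is open and symmetric about the thin space.
\begin{itemize}
 \item $\Omega^+:=\Omega\cap\{x_n>0\}$ and $\Omega':=\Omega\cap\{x_n=0\}$, and likewise for balls.
 \item $\nabla'$ and $\Div'$ act in $x'$, and $|E|$ is the Lebesgue measure of $E\subset\R^{n-1}$.
 \item $H^1(a,\Omega^+)$ is the Sobolev space with weight $|x_n|^a$.
 \item A \emph{test function} is a continuous $\phi\in H^1(a,\Omega^+)$ with compact support in $\Omega^+\cup\Omega'$.
 \item A \emph{minimizer} is a function $u\in H^1(a,\Omega^+)$ with $J(u)\leq J(u+\phi)$ for all test functions $\phi$.
 \item $\Gamma:=\{z\in\Omega'\mid u(z)=0\}$. This set contains the free boundaries of both phases.
 \item $u_{z,r}(x):=r^{-\kappa}u(z+rx)$ for $z\in\Omega'$. Both terms of $J$ scale by $r^{n-a}$, so $u_{z,r}$ is a minimizer whenever $u$ is.
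\end{itemize}

\section{Preliminaries} \label{s:pre}
We begin with the one place where minimality is used beyond the first variation.

\begin{lemma} \label{l:measure}
 Let $u$ be a minimizer. Then every test function $\phi$ satisfies
 \begin{equation} \label{e:second}
  \lambda\int_{\Omega'}(|\phi|-|u|)^+\leq\int_{\Omega^+}x_n^a|\nabla\phi|^2 .
 \end{equation}
 Consequently, if $B_2\subset\Omega$, there is $C_0=C_0(n,s,\lambda)$ such that
 \begin{equation} \label{e:measure}
  |\{|u|\leq t\}\cap B_1'|\leq C_0t\qquad\text{for all } t>0.
 \end{equation}
\end{lemma}

\begin{proof}
 The function $F(t)$ differs from $\lambda|t|/2$ by a linear function, and $|u+\phi|+|u-\phi|=2\max\{|u|,|\phi|\}$. Therefore
 \[
  0\leq J(u+\phi)+J(u-\phi)-2J(u)
  =2\int_{\Omega^+}x_n^a|\nabla\phi|^2-2\lambda\int_{\Omega'}(|\phi|-|u|)^+ .
 \]
 Now take $\phi=2t\eta$, where $\eta\in C_0^\infty(B_2)$ equals $1$ on $B_1$. The left side of \eqref{e:second} is at least $\lambda t\,|\{|u|\leq t\}\cap B_1'|$, and the right side is $Ct^2$.
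\end{proof}

Applying \eqref{e:measure} to the rescalings $u_{z,r}$ and letting $t\to0$, we find $|\Gamma|=0$. Since $F$ is Lipschitz and differentiable away from $0$, dominated convergence lets us differentiate $J(u+t\psi)$ at $t=0$. This gives
\begin{equation} \label{e:sol}
 \int_{\Omega^+}x_n^a\langle\nabla u,\nabla\psi\rangle=\int_{\Omega'}f\psi
 \qquad\text{for all }\psi\in C_0^1(\Omega),
\end{equation}
with the bounded function $f=F'(u)$.

Regularity follows from the linear equation \eqref{e:sol}. We use the following case of \cite[Theorem 1.1]{STV21}: \emph{if $a>-1$ and $h\in H^1(a,B_2)$ is a weak solution of $\Div(|x_n|^a\nabla h)=0$ that is even in $x_n$, then $h\in C^\infty(B_2)$.} We also use the fundamental solution $G(x):=c|x|^{2-n-a}$ of \cite{CS07}. The constant $c$ is chosen so that
\[
 -x_n^aG_{x_n}=c\,(n-2+a)\,x_n^{1+a}|x|^{-n-a}
\]
has integral $1$ in $x'$. As $x_n\to0^+$, this kernel is a radially decreasing approximate identity.

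\begin{lemma} \label{l:reg}
 Let $u\in H^1(a,B_2^+)$ satisfy \eqref{e:sol} in $B_2$ with $f$ bounded. Then
 \begin{equation} \label{e:split}
  u=P+h,\qquad P(x):=\int_{B_2'}G(x-\xi)f(\xi)\,d\xi,\qquad h\in C^\infty(B_2).
 \end{equation}
 On compact subsets of $B_2^+\cup B_2'$, the gradient $\nabla u$ is H\"older continuous with exponent $\kappa-1$ and $x_n^au_{x_n}$ is bounded. Moreover, $x_n^au_{x_n}(x',x_n)\to-f(x')$ for a.e.\ $x'$ as $x_n\to0^+$.
\end{lemma}

\begin{proof}
 We have $|\nabla G|\leq C|x|^{1-n-a}$ and $|D^2G|\leq C|x|^{-n-a}$. Let $x,y$ lie in the upper half space and let $d=|x-y|$. Splitting the integral at $|\xi-x'|=2d$ and using $-1<a<0$, we obtain
 \[
  |\nabla P(x)-\nabla P(y)|
  \leq C\int_0^{3d}\rho^{-1-a}\,d\rho+Cd\int_{2d}^\infty\rho^{-2-a}\,d\rho
  =Cd^{\kappa-1}.
 \]
 By the choice of $c$, the function $x_n^aP_{x_n}$ is bounded and tends to $-f$ a.e. Also $\Div(x_n^a\nabla P)=0$ for $x_n>0$. Integrating by parts on $\{x_n>\epsilon\}$ and letting $\epsilon\to0$, we see that $P$ satisfies \eqref{e:sol}. The even reflection of $h=u-P$ is therefore a weak solution of $\Div(|x_n|^a\nabla h)=0$, so it is smooth. Being even, it satisfies $h_{x_n}=O(x_n)$, and so $x_n^ah_{x_n}\to0$ locally uniformly.
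\end{proof}

Since $a<0$, the lemma shows that $u_{x_n}=0$ on the thin space. There we may regard $\nabla u$ as a vector in $\R^{n-1}$.

\section{Singular points} \label{s:singular}
In this section $u$ is a minimizer. The bound \eqref{e:main} is local and invariant under rescaling, so we assume $B_4\subset\Omega$ and consider only $S\cap B_1'$. Let $M$ be the $C^{0,\kappa-1}$ seminorm of $\nabla u$ on $\overline{B_3^+}$. For $z\in S\cap B_1'$ and $x\in\overline{B_3^+}$ we then have
\begin{equation} \label{e:growth}
 |\nabla u(x)|\leq M|x-z|^{\kappa-1},\qquad |u(x)|\leq M|x-z|^\kappa .
\end{equation}
Constants denoted by $C$ depend only on $n,s,\lambda_\pm$ and $M$.

Our first lemma says that near a singular point the gradient cannot stay close to a line.

\begin{lemma} \label{l:two}
 There is $\sigma=\sigma(n,s,\lambda,M)>0$ with the following property. If $z\in S\cap B_1'$, $0<r\leq1$, and $e\in\R^{n-1}$ is a unit vector, then
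 \[
  \dist(\nabla u(x),\R e)\geq\sigma r^{\kappa-1}\qquad\text{for some }x\in B_r'(z).
 \]
\end{lemma}

\begin{proof}
 Let $v=u_{z,r}$ and $0<\tau<1$, and suppose that $\dist(\nabla v,\R e)\leq\tau^\kappa$ throughout $B_1'$. Let $x\in B_1'$ satisfy $|\langle x,e\rangle|\leq\tau$. The segment from $x$ to $\langle x,e\rangle e$ lies in $B_1'$, is orthogonal to $e$, and has length at most $1$. By \eqref{e:growth},
 \[
  |v(x)|\leq|v(\langle x,e\rangle e)|+\tau^\kappa\leq(M+1)\tau^\kappa .
 \]
 These points $x$ form a slab of measure at least $c_n\tau$. Hence \eqref{e:measure}, applied to $v$, gives $c_n\tau\leq C_0(M+1)\tau^\kappa$. Since $\kappa>1$, we can fix $\tau$ so small that this is false. Take $\sigma=\tau^\kappa$.
\end{proof}

We next show that Euler's relation holds to leading order at a singular point. Define
\[
 Z_z(x):=\langle x-z,\nabla u(x)\rangle-\kappa u(x).
\]

\begin{proposition} \label{p:euler}
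 If $z\in S\cap B_1'$, then $Z_z(x)=o(|x-z|^\kappa)$ as $x\to z$ with $x_n\geq0$.
\end{proposition}

\begin{proof}
 Translate $z$ to the origin, and write $Z=Z_0$ and $m=n-a$. For $x_n>0$ we have $\Div(x_n^a\nabla u)=0$ and $\nabla Z=D^2u\,x+a\nabla u$. Hence
 \[
  \begin{aligned}
   \Div\big(x_n^a|\nabla u|^2x-2x_n^aZ\nabla u\big)&=m\,x_n^a|\nabla u|^2,\\
   \Div\big(x_n^a|x|^{-m-2}u^2x\big)&=2x_n^a|x|^{-m-2}uZ .
  \end{aligned}
 \]
 It follows that the vector field
 \[
  T:=x_n^a|x|^{-m}\Big(|\nabla u|^2x-2Z\nabla u-m\kappa\frac{u^2}{|x|^2}\,x\Big)
 \]
 satisfies
 \[
  \Div T=2m\,x_n^a|x|^{-m-2}Z^2\geq2m\,|x|^{-n-2\kappa}Z^2,
 \]
 where we used $x_n^a\geq|x|^a$.

 Apply the divergence theorem in $(B_1\setminus B_\rho)\cap\{x_n>\epsilon\}$ and let $\epsilon\to0$. By \eqref{e:growth} we have $|T|\leq Cx_n^a|x|^{1-n-a}$, so the flux through each of the two spheres is at most $C$. On the flat part, Lemma \ref{l:reg} shows that the component $T_n$ converges boundedly a.e.\ to
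 \[
  2|x'|^{-m}F'(u)Z=2\Div'\big(|x'|^{-m}F(u)\,x'\big).
 \]
 This equality holds because $F'(u)u=F(u)$ and $n-1-m=-\kappa$. The Lipschitz field in parentheses has length at most $C|x'|^{2-n}$, so the integral of its divergence over $B_1'\setminus B_\rho'$ is also bounded by $C$. Letting $\rho\to0$, we conclude that
 \begin{equation} \label{e:dini}
  \int_{B_1^+}\Big(\frac{Z(x)}{|x|^\kappa}\Big)^2\frac{dx}{|x|^n}<\infty .
 \end{equation}

 By the H\"older continuity of $\nabla u$ and \eqref{e:growth},
 \[
  |Z(y)-Z(x)|\leq C\theta^{\kappa-1}|x|^\kappa
  \qquad\text{when } |y-x|\leq\theta|x|,\ \ \theta\leq1/2 .
 \]
 Thus if $|Z(x)|\geq\delta|x|^\kappa$, then $|Z|\geq\delta|x|^\kappa/2$ on $B_{\theta|x|}(x)\cap\{y_n>0\}$, with $\theta>0$ independent of $x$. The part of the integral \eqref{e:dini} over $B_{2|x|}^+$ is then bounded below independently of $x$. This is impossible for small $|x|$.
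\end{proof}

We can now prove the dimension bound.

\begin{theorem} \label{t:haus}
 Let $u$ be a minimizer of \eqref{e:J} with $1/2<s<1$. If $n\geq3$, the singular set $S$ has Hausdorff dimension at most $n-3$. If $n=2$, it is empty.
\end{theorem}

\begin{proof}
 If $n=2$, then $\R e$ is the whole thin space, and Lemma \ref{l:two} shows that there is no singular point. Let $n\geq3$, fix $d>n-3$, and let $\delta\in(0,1)$ be chosen below. By Proposition \ref{p:euler}, $S\cap B_1'$ is the union of the sets
 \[
  S_j:=\{z\in S\cap B_1'\mid |Z_z(x)|\leq\delta|x-z|^\kappa\text{ for all }x\in B_{1/j}'(z)\},
  \qquad j\geq1 .
 \]
 It suffices to prove that $\H^d(S_j)=0$.

 Let $z\in S_j$, $r\leq1/(2j)$ and $y\in S_j\cap B_r'(z)$. For every $x\in B_r'(z)$,
 \begin{equation} \label{e:subtract}
  |\langle y-z,\nabla u(x)\rangle|=|Z_z(x)-Z_y(x)|\leq\delta r^\kappa+\delta(2r)^\kappa\leq5\delta r^\kappa .
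 \end{equation}
 Two applications of Lemma \ref{l:two} give values $p,q$ of $r^{1-\kappa}\nabla u$ on $B_r'(z)$ with
 \[
  |p|\geq\sigma,\qquad \dist(q,\R p)\geq\sigma ,
 \]
 and $|q|\leq M$ by \eqref{e:growth}. Choose orthonormal $e_1,e_2$ with $p=|p|e_1$ and $q=q_1e_1+q_2e_2$, so that $|q_1|\leq M$ and $|q_2|\geq\sigma$. Then \eqref{e:subtract} yields
 \[
  |\langle y-z,e_1\rangle|\leq\frac{5\delta r}{\sigma},\qquad
  |\langle y-z,e_2\rangle|\leq\frac{5\delta r}{\sigma}\Big(1+\frac M\sigma\Big).
 \]
 So $S_j\cap B_r'(z)$ lies in a box with two sides of length $C\delta r$ and $n-3$ sides of length $2r$. It is therefore covered by at most $C_1\delta^{3-n}$ balls of radius $\delta r$ centered on $S_j$, where $C_1$ does not depend on $\delta$, $j$, $z$ or $r$.

 The same statement applies to each of the new balls. After $k$ steps, $S_j\cap B_r'(z)$ is covered by balls of radius $\delta^kr$, and the $d$th powers of their radii add up to at most
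 \[
  \big(C_1\delta^{\,d-(n-3)}\big)^kr^d .
 \]
 We choose $\delta$ so that $C_1\delta^{\,d-(n-3)}<1$ and let $k\to\infty$. This gives $\H^d(S_j\cap B_r'(z))=0$. Finitely many balls $B'_{1/(2j)}(z)$ with $z\in S_j$ cover $S_j$, so $\H^d(S_j)=0$.
\end{proof}

\section{Nonminimizing homogeneous solutions} \label{s:symmetry}
From now on $n=3$. Then $G=c|x|^{-\beta}$ with $c>0$ and $\beta:=1+a\in(0,1)$. As in \cite[Lemma 5.1]{AS20}, stability of a solution means that
\begin{equation} \label{e:stable}
 \lambda\int_\Gamma\frac{\phi^2}{|\nabla u|}\,d\H^1\leq\int_{\Omega^+}x_n^a|\nabla\phi|^2
\end{equation}
for all test functions. The quotient is read as $0$ where $\phi=0$, and as $+\infty$ where $\nabla u=0$ and $\phi\neq0$.

Theorems 6.1 and 6.3 of \cite{AS20} disprove \eqref{e:stable} for the homogeneous solutions with $\lambda_\pm=1$ whose sign alternates on $2i$ congruent sectors, $i\geq2$. The test function there is the potential of one segment of $\Gamma$, and the proof needs a Beta function inequality and a comparison argument. We use the potential of all of $\Gamma\cap B_1$ instead, which makes both unnecessary.

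\begin{theorem} \label{t:unstable}
 Let $u$ solve \eqref{e:sol} with $\Omega=\R^3$ and $f=F'(u)$, and let $u$ be homogeneous of degree $2s>1$. Suppose that $\Gamma$ consists of $N$ rays, $2\leq N<\infty$, and that $u$ changes sign across each of them. Then \eqref{e:stable} and \eqref{e:second} both fail in every ball about the origin. In particular, $u$ is neither stable nor a minimizer there.
\end{theorem}

\begin{proof}
 Let $e_1,\dots,e_N$ be the unit directions of the rays, and let $\nu_j\in\R^2$ be the unit normal to the $j$th ray that points into $\{u>0\}$. The function $f$ jumps by $\lambda$ across each ray. Differentiating \eqref{e:split}, we find on the thin space that
 \[
  \nabla u(x)=\lambda\sum_j\nu_j\int_0^2G(x-te_j)\,dt+H(x),
 \]
 with $H$ smooth near the origin. By homogeneity, $\nabla u(x)=r^a(\nabla u(rx)-\nabla u(0))$. Letting $r\to0$ removes $H$ and leaves
 \begin{equation} \label{e:gradient}
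  \nabla u(x)=c\lambda\sum_j\nu_j\int_0^\infty\big(|x-te_j|^{-\beta}-t^{-\beta}\big)\,dt .
 \end{equation}
 Define
 \[
  k_{ij}:=\int_0^\infty\big(|e_i-te_j|^{-\beta}-(1+t)^{-\beta}\big)\,dt\geq0,
  \qquad l_{ij}:=\int_0^1|e_i-te_j|^{-\beta}\,dt .
 \]
 Since $\int_0^\infty((1+t)^{-\beta}-t^{-\beta})\,dt=1/a<0$ and $|\nabla u(e_i)|=\langle\nu_i,\nabla u(e_i)\rangle$, formula \eqref{e:gradient} gives
 \begin{equation} \label{e:sum}
  \sum_i|\nabla u(e_i)|
  =c\lambda\Big(\sum_{i,j}\langle\nu_i,\nu_j\rangle k_{ij}+\frac1a\Big|\sum_j\nu_j\Big|^2\Big)
  \leq c\lambda\sum_{i,j}k_{ij}.
 \end{equation}
 Direct integration shows that $k_{ii}=2/(1-\beta)=2l_{ii}$. Substituting $1/t$ for $t$ on $(1,\infty)$, we also get
 \[
  k_{ij}-2l_{ij}=\int_0^1\Big[(t^{\beta-2}-1)|e_i-te_j|^{-\beta}-(t^{\beta-2}+1)(1+t)^{-\beta}\Big]\,dt .
 \]
 The right side is strictly increasing in $\langle e_i,e_j\rangle$. Hence $k_{ij}<2l_{ij}$ for $i\neq j$.

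 Let $\mu$ be the length measure on $\Gamma\cap B_1$, and let $w=G*\mu$, which is positive and continuous because $\beta<1$. By homogeneity and \eqref{e:sum},
 \[
  I:=\int w\,d\mu=\frac{2c}{\kappa}\sum_{i,j}l_{ij},
  \qquad
  \int|\nabla u|\,d\mu=\frac1\kappa\sum_i|\nabla u(e_i)|<\lambda I .
 \]
 The Cauchy--Schwarz inequality then gives
 \begin{equation} \label{e:strict}
  I<\lambda\int\frac{w^2}{|\nabla u|}\,d\mu .
 \end{equation}

 If $\mu_\epsilon$ is a mollification of $\mu$ in $x'$, integration by parts shows that $G*\mu_\epsilon$ has weighted Dirichlet energy $\int G*\mu_\epsilon\,d\mu_\epsilon$. This tends to $I$, so $\int_{\R^3_+}x_n^a|\nabla w|^2\leq I$ by Fatou's lemma. At infinity $w=O(|x|^{-\beta})$ and $\nabla w=O(|x|^{-\beta-1})$, so cutting $w$ off between $B_R$ and $B_{2R}$ changes its energy by $O(R^{-\beta})$. By \eqref{e:strict}, the resulting test function violates \eqref{e:stable} when $R$ is large. Both sides of \eqref{e:stable} scale alike, so we may shrink its support into any ball about the origin.

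 It remains to check that \eqref{e:second} implies \eqref{e:stable}. Apply \eqref{e:second} to $t\phi$ and divide by $t^2$. In disjoint sectors around the rays write $x'=\rho e_j+t\xi\nu_j$. Then $|u(x')|/t\to|\xi|\,|\nabla u(\rho e_j)|$ as $t\to0^+$. Fatou's lemma and the formula $\int_\R(A-b|\xi|)^+\,d\xi=A^2/b$ give \eqref{e:stable}.
\end{proof}

It is asked in \cite{AS20} whether minimizers with $s>1/2$ can have singular points. With one blow-up we can answer this for $n=3$.

\begin{corollary} \label{c:three}
 If $n=3$ and $1/2<s<1$, then minimizers of \eqref{e:J} have no singular points.
\end{corollary}

\begin{proof}
 Suppose that $z\in S$. By Lemma \ref{l:reg} and \eqref{e:growth}, along some sequence $r\to0$ the functions $u_{z,r}$ converge in $C^1$ on compact subsets of $\{x_n\geq0\}$. Their limit $v$ has a $C^{0,\kappa-1}$ gradient, and it is homogeneous of degree $\kappa$ by Proposition \ref{p:euler}. Inequality \eqref{e:second} passes to the limit, so $v$ satisfies \eqref{e:measure}. In particular $v\neq0$ a.e.\ on the thin space. Therefore $F'(u_{z,r})\to F'(v)$ a.e., and $v$ solves \eqref{e:sol}.

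 If $v$ and $\nabla v$ both vanished on a ray of the thin space, we would have $|v|\leq C\tau^\kappa$ within distance $\tau$ of that ray. This contradicts \eqref{e:measure} for small $\tau$. So the zeros of $v$ on the unit circle are simple, and their number is finite and even. If there were none, the derivation of \eqref{e:gradient} would give $\nabla v=0$, and hence $v=0$, on the thin space. Thus Theorem \ref{t:unstable} applies to $v$ and contradicts \eqref{e:second}.
\end{proof}

We close with two questions that are not addressed here.
\begin{itemize}
 \item Is there a dimension in which a minimizer with $s>1/2$ has a singular point?
 \item Lemma \ref{l:two} depends on $2s>1$. Is there a substitute for it when $s\leq1/2$?
\end{itemize}

\end{document}
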